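\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Deformations of varieties of general type]
{A short proof of Koll\'ar's theorem on deformations of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar showed that projectivity and the plurigenera are preserved by small
deformations of a projective variety of general type with canonical
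singularities. We give a simpler proof.
\end{abstract}

\maketitle

This note gives a simpler proof of the following result of Koll\'ar.

\begin{thm}\cite[Thm.1]{Kol21a} \label{main}
Let $g:X\to S$ be a proper and flat morphism between complex analytic spaces,
and $0\in S$ a point whose fiber $X_0$ is a projective variety of general type
with canonical singularities. Then $0$ has an open neighborhood $U$ such that,
for every $s\in U$,
\begin{enumerate}
\item $P_r(X_s)=P_r(X_0)$ for all $r\geq 1$, and
\item $X_s$ is projective.
\end{enumerate}
\end{thm}

An {\it $r$-canonical form} on a normal space $V$ is a section of
$\omega_V^{\otimes r}$ over the smooth locus; these make up the reflexive
sheaf $\omega_V^{[r]}$. We call such a form {\it regular} if it is holomorphic
on one, hence on every, resolution of $V$. For compact $V$, the plurigenus
$P_r(V)$ is the dimension of the space of regular $r$-canonical forms.

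\medskip

{\it Comments \ref{main}.3.}
If $g$ is projective, (1) is due to Siu \cite{Siu98} for smooth fibers, and to
Kawamata \cite{Kaw99a, Kaw99b} and Nakayama \cite[Chap.VI]{Nak04} for singular
ones. Koll\'ar's idea for the general case is to carry the family along a
minimal model program (MMP) of $X_0$. I keep this idea, and with it two of his
inputs: the MMP of \cite{BCHM10} and the deformation of contractions
\cite[11.4]{KM92}. His proof has five further ingredients.
\begin{itemize}
\item[(a)] Nakayama's extension theorem \cite[VI.3.8]{Nak04}, to deform flips.
\item[(b)] The theorems that $K_{X/S}$ is $\QQ$-Cartier and that nearby fibers
are canonical.
\item[(c)] A lemma that spreads finite generation from a fiber to a
neighborhood.
\item[(d)] The Hodge-theoretic method of Du~Bois and Jarraud, for $r=1$.
\item[(e)] The main theorem of the separate paper \cite{Kol21b}, for
projectivity. It rests on Chow spaces of pointed curves, topological
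stratifications and a Baire category argument.
\end{itemize}
None of these is quoted below. One lemma, a direct application of the
Ohsawa--Takegoshi theorem, does the work of (a), (b) and (d). Item (c) turns
out to be unnecessary, and a partition of unity replaces the machinery of (e).

The later papers known to me aim at greater generality and use more.
Koll\'ar's argument is extended to pairs in \cite{HLR26, FLR26}. Invariance of
plurigenera for smooth K\"ahler families is proved in \cite{LPWZ26, LW26},
using the K\"ahler MMP and singular K\"ahler--Einstein metrics.

\medskip

We deduce Theorem~\ref{main} from two statements, both proved in full below.
The first is local. Here $\DD\subset\CC$ is a disc centered at $0$.

\begin{thm}\label{ext}
Let $Z\to \DD^d$ be a flat morphism with normal fibers and $z\in Z_0$ a point.
Every germ at $z$ of a regular $m$-canonical form on $Z_0$ is the restriction
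of a germ of a regular $m$-canonical form on $Z$.
\end{thm}

For $d=1$ this is due to Kawamata and Nakayama. The proof in
Paragraph~\ref{ext.pf} is Siu's induction, in the one-tower form of P\u{a}un
\cite{Pau07}. We run it on the smooth locus of a Stein neighborhood of $z$.
There it needs no ample line bundle on the total space, no multiplier ideals,
no uniform estimates and no limits, and it works for all $d$ at once.

The second statement gives projectivity. Recall that an irreducible compact
space is {\it Moishezon} if it is bimeromorphic to a projective variety.

\begin{thm}\label{proj}
Let $g:X\to S$ be a proper morphism of complex analytic spaces whose fiber
$X_0$ is projective. Then, over some neighborhood of $0$, every fiber that is
Moishezon and has rational singularities is projective.
\end{thm}

In \cite[Thm.2]{Kol21b} the whole morphism $g$ is assumed bimeromorphic to a
projective one. That theorem also stratifies the base, which we do not need.
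Another route to (\ref{main}.2) combines the deformation theory of singular
K\"ahler spaces \cite{Bin83} with the projectivity criterion of \cite{Nam02}.
The observation behind Paragraph~\ref{proj.pf} is that a K\"ahler form is not
needed. A closed 2-form that tames the complex structure, in the sense of
\cite{Gro85}, is enough, and taming is an open condition.

Theorem~\ref{main} is proved in Paragraph~\ref{main.pf}.

\section{Definitions and consequences}

\begin{defn}\label{defs}
A {\it family} is a flat morphism $Z\to\DD^d$ with normal fibers; its total
space is then normal. Flatness and normality of the fibers are open conditions
on the source. So a proper morphism that is flat along a normal central fiber
becomes a family after shrinking $\DD$. We shrink $\DD$ without further
mention.

Let $Z^\circ\subset Z$ be the Zariski open set where $Z\to \DD^d$ is smooth.
It meets each fiber in its smooth locus, so its complement has codimension
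$\geq 2$, and forms can be defined and compared on $Z^\circ$. Let
$t_1,\dots,t_d$ be the coordinates on $\DD^d$. Division by
$dt_1\wedge\dots\wedge dt_d$ identifies $\omega_{Z^\circ}$ with the relative
canonical bundle. In this way forms restrict to the fibers, and to the part of
the family over any linear subspace.

A normal space is {\it canonical} if it has canonical singularities.
Equivalently, near each point some $\omega^{[m]}$ with $m\geq 1$ is generated
by a single regular form. All forms on a canonical space are regular.
\end{defn}

We use Theorem~\ref{ext} through the next two corollaries.

\begin{cor}\label{bc}
Let $Z\to\DD^d$ be a family such that all local pluricanonical forms on $Z_0$
are regular. Then, for every $m\geq 1$,
\begin{enumerate}
\item $\omega_Z^{[m]}|_{Z_0}\cong\omega_{Z_0}^{[m]}$, and
\item $\omega_Z^{[m]}$ is flat over $\DD^d$ at the points of $Z_0$.
\end{enumerate}
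If $Z_0$ is canonical, then $Z$ is canonical in a neighborhood of $Z_0$.
\end{cor}

\begin{proof}
Fix $z\in Z_0$. Let $F_i$ be the stalk at $z$ of the sheaf of $m$-canonical
forms on $(t_{i+1}=\dots=t_d=0)\subset Z$. It is a finite, torsion-free
module. The restriction $F_i\to F_{i-1}$ has kernel $t_iF_i$, since
divisibility by $t_i$ can be checked on $Z^\circ$.

We show by induction that $F_i/(t_1,\dots,t_i)F_i=F_0$. The composite
$F_i\to F_{i-1}\to F_0$ is onto by Theorem~\ref{ext}. By the claim for $i-1$
and Nakayama's lemma, $F_i\to F_{i-1}$ is onto. Hence $F_{i-1}=F_i/t_iF_i$,
which gives the claim for $i$. Thus $t_d,\dots,t_1$ is a regular sequence on
$F_d$ with quotient $F_0$, proving (1) and (2).

If $Z_0$ is canonical, choose $m$ such that $F_0$ is generated by one form.
This form has a regular extension by Theorem~\ref{ext}, and the extension
generates $F_d$ by (1).
\end{proof}

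\begin{cor}[Kawamata, Nakayama]\label{can}
If $X\to S$ is flat and proper and $X_0$ is canonical, then $X_s$ is canonical
for all $s$ near $0$.
\end{cor}

\begin{proof}
We use induction on $\dim S$. We may assume that $S$ is reduced and all fibers
are normal. Let $\rho:S'\to S$ be a resolution and $X':=X\times_SS'$.
Corollary~\ref{bc} applies at each point of $\rho^{-1}(0)$. Since $X'\to S$ is
proper, we can shrink $S$ so that $X'$ is canonical.

Take a resolution $Y\to X'$ that is an isomorphism over the smooth locus. The
critical values of $Y\to S'$ form a nowhere dense, closed, analytic subset
$T$. For $s\notin T$, a union of connected components of the manifold $Y_s$ is
a resolution of $X'_s$. A regular local generator of $\omega_{X'}^{[m]}$
restricts to a form that has no zeros on the smooth locus of $X'_s$ and is
holomorphic on $Y_s$. So $X'_s$ is canonical. The remaining fibers of $X\to S$
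lie over the analytic set $\rho(T)$, which has smaller dimension than $S$.
\end{proof}

\section{Extension of forms}

For a finite tuple $v$ of $k$-canonical forms, let $|v|^2$ be the sum of the
squared absolute values of its entries. If $u$ is $r$-canonical and $r=ck+1$
with $c\geq 0$, then $|u|^2/|v|^{2c}$ transforms like a volume form, so it can
be integrated.

\begin{say}[Proof of Theorem~\ref{ext}]\label{ext.pf}
Let $u$ be the given form; we may assume that $u\neq 0$ and $m\geq 1$. By
Lemma~\ref{key} below, a form extends once it is square integrable against
forms that have already been extended. So we look for a chain of forms that
leads from functions to $u$.

Working near $z$, choose a resolution $\pi:W\to Z_0$ that is a composite of
blow-ups, and an effective divisor $E$ on $W$ such that $-E$ is $\pi$-ample.
After replacing $E$ by a multiple, $\omega_W^{p}(-E)$ is generated by a finite
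tuple $v_p$ of sections for each $0\leq p<m$. We view these as $p$-canonical
forms on $Z_0$ and set
$$
v_{qm+p}:=u^q\,v_p\qquad\mbox{for } q\geq 0,\ 0\leq p<m.
$$
Consider the densities
$$
|v_{j+1}|^2/|v_j|^2 \qquad (j\geq 0).
\eqno{(\ref{ext.pf}.1)}
$$
They depend only on $j$ modulo $m$. For $j<m$ the entries of $v_{j+1}$ are
sections of $\omega_W^{j+1}(-E)$; when $j=m-1$ this uses that $u$ is regular.
Since $v_j$ generates $\omega_W^{j}(-E)$, all the densities (\ref{ext.pf}.1)
are smooth on $W$. Next, for $c:=\frac{m-1}{qm}$ we have
$$
|u|^2/|v_{qm}|^{2c}=|u|^{2/m}/|v_0|^{2c}.
\eqno{(\ref{ext.pf}.2)}
$$
Here $|u|^{2/m}$ is a continuous density on $W$, and $v_0$ is a nonzero tuple
of holomorphic functions. Fix $q$ so large that $|v_0|^{-2c}$ is integrable
near the compact set $\pi^{-1}(z)$.

Now replace $Z$ by its intersection with a small ball around $z$. Then $Z$ is
Stein, $Z$ and $Z_0$ are connected, the functions $v_0$ extend to $Z$, and the
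densities (\ref{ext.pf}.1--2) are integrable on $Z_0$. By Lemma~\ref{key} with
exponent $1$, if $v_j$ extends to a tuple of regular forms on $Z$, then so
does $v_{j+1}$. Hence $v_{qm}$ does. A last application of Lemma~\ref{key},
using (\ref{ext.pf}.2), extends $u$. \qed
\end{say}

It remains to prove the lemma. We need only the qualitative form of the
Ohsawa--Takegoshi theorem. It is stated for $d=1$ in \cite{OT87}; applying
that case $d$ times gives the following.

\begin{thm}\cite{OT87}\label{OT}
Let $M$ be a Stein manifold, $M\to\DD^d$ a holomorphic submersion and $\psi$ a
plurisubharmonic function on $M$. Every section $\eta$ of $\omega_{M_0}$ with
$\int_{M_0}|\eta|^2e^{-\psi}<\infty$ is the restriction of a section
$\tilde\eta$ of $\omega_M$ with $\int_{M}|\tilde\eta|^2e^{-\psi}<\infty$. \qed
\end{thm}

\begin{lem}\label{key}
Let $Z\to\DD^d$ be a family with $Z$ and $Z_0$ connected. Assume that $Z$ is
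either Stein or a closed subspace of $\PP^N\times\DD^d$. Let $v$ be a tuple of
regular $k$-canonical forms on $Z$ that is not identically zero on $Z_0$. Let
$u$ be an $r$-canonical form on $Z_0$, where $r=ck+1$ and $c\geq 0$. If
$$
\int_{Z_0}|u|^2/|v|^{2c}<\infty,
$$
then $u$ extends to a regular $r$-canonical form on $Z$.
\end{lem}

\begin{proof}
We use the standard device of deleting a hypersurface. Pick
$x\in Z_0\cap Z^\circ$. It has a Stein, Zariski open neighborhood $Z'$,
namely $Z$ itself or the complement of a hyperplane. By Cartan's Theorem~A
there is a section $\theta$ of $\omega_{Z'}^{[1]}$ that is nonzero at $x$.
Likewise there is a function $h$ on $Z'$, nonzero at $x$, that vanishes on
$Z'\setminus Z^\circ$ and wherever $\theta$ is not a generator. Then
$M:=Z'\setminus(h=0)$ is a Stein manifold on which $\theta$ has no zeros.

Apply Theorem~\ref{OT} to $\eta:=u/\theta^{r-1}$ and
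$\psi:=c\log|v/\theta^k|^2$. We get an $r$-canonical form
$\tilde u:=\theta^{r-1}\tilde\eta$ on $M$ that extends $u|_{M_0}$ and satisfies
$$
\int_M|\tilde u|^2/|v|^{2c}<\infty.
$$
Let $Y\to Z$ be a resolution that is an isomorphism over $M$. Since $v$ is
holomorphic on $Y$, its coefficients are locally bounded, so $\tilde u$ is
locally $L^2$ on $Y$. Locally $L^2$ holomorphic functions extend across
nowhere dense analytic subsets. Thus $\tilde u$ extends holomorphically, first
to the preimage of $Z'$ and then to $Y$. It agrees with $u$ on $M_0$, hence on
the irreducible space $Z_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{say}\label{main.pf}
The conclusions concern only the fibers, so we can pull back to a resolution
$\rho:S'\to S_{\rm red}$. Since $\rho$ is proper and surjective, it is enough
to prove them near each point of $\rho^{-1}(0)$. Thus we may assume that
$S=\DD^d$ and $X\to\DD^d$ is a family.

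\medskip

{\it Passing to the canonical model.}
By Lemma~\ref{chain} below, $X_0$ is joined to its canonical model by
birational morphisms
$$
X_0=X_0^0\to Z_0^0\leftarrow X_0^1\to Z_0^1\leftarrow\cdots\leftarrow
X_0^\ell\to Z_0^\ell=X_0^{\rm c}.
\eqno{(\ref{main.pf}.1)}
$$
Starting with $X^0:=X$, we extend these, from left to right, to morphisms of
proper families.

Assume that $X^i$ is given. Since $X_0^i$ is canonical and $-K_{X_0^i}$ is nef
over $Z_0^i$, the higher direct images of $\OO_{X_0^i}$ on $Z_0^i$ vanish by
the Kawamata--Viehweg theorem \cite[1-2-5, 1-2-6]{KMM87}. So
Theorem~\ref{contr} gives $X^i\to Z^i$.

Assume that $Z:=Z^i$ is given and $i<\ell$. Since $X_0^{i+1}\to Z_0$ is small
and $X_0^{i+1}$ is canonical, all local forms on $Z_0$ are regular. Since
$K_{X_0^{i+1}}$ is ample over $Z_0$, there is an $m$ such that
$$
R_0:=\textstyle\bigoplus_{j\geq 0}\ \omega_{Z_0}^{[jm]}
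$$
is generated by its $j=1$ part and $X_0^{i+1}=\proj_{Z_0}R_0$. Set
$R:=\bigoplus_{j\geq 0}\omega_Z^{[jm]}$. By Corollary~\ref{bc}, the stalk of
$R$ at any point of $Z_0$ is flat over $\DD^d$ and reduces to the stalk of
$R_0$. By Nakayama's lemma, it is also generated by its $j=1$ part.

The sheaf $\omega_Z^{[m]}$ is locally isomorphic to an ideal sheaf. Let
$X^{i+1}\to Z$ be its blow-up. We have just seen that its Rees algebra has the
same stalks as $R$ along $Z_0$. Therefore $X^{i+1}$ has central fiber
$X_0^{i+1}$ and is flat along it. (Only these stalks matter. We need not know
that $R$ is finitely generated on a neighborhood of $Z_0$.)

Each morphism $\phi:A\to B$ obtained in this way is bimeromorphic on all
nearby fibers. Indeed, these fibers are normal and connected, hence
irreducible. Pick a smooth point $b\in B_0$ over a neighborhood of which
$\phi_0$ is an isomorphism. By the inverse function theorem and properness,
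$\phi$ is an isomorphism over a neighborhood of $b$ in $B$. This neighborhood
meets all nearby fibers, so $\phi_s$ has degree $1$.

We end with a proper family $X^{\rm c}:=Z^\ell$ such that $X^{\rm c}_s$ is
bimeromorphic to $X_s$ for every $s$. By Corollary~\ref{can}, we may assume
that all fibers of $X$ and of $X^{\rm c}$ are canonical. By
Corollary~\ref{bc}, some $\omega_{X^{\rm c}}^{[m]}$ is a line bundle, and it
is ample on $X_0^{\rm c}$. So, after replacing $m$ by a multiple, it is
generated by a tuple $v$ of sections that embeds $X^{\rm c}$ into
$\PP^N\times\DD^d$. From now on $\DD^d$ stays fixed.

\medskip

{\it Plurigenera.}
It is enough to show that $P_r(X^{\rm c}_s)$ is constant along each line
through $0$. So let $f:Z\to\Delta$ be the restriction of $X^{\rm c}$ to the
disc cut out by such a line. Then $Z$ is canonical, by Corollary~\ref{bc}
applied at every fiber. In particular, $v$ is regular on $Z$.

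Let $u$ be an $r$-canonical form on any fiber $Z_s$, where $r\geq 1$. Then
$u^m$ is a section of the $r$th power of the line bundle generated by $v$. As
$Z_s$ is compact, $|u|^2\leq C|v|^{2r/m}$ for some constant $C$. Thus
$$
\int_{Z_s}|u|^2/|v|^{2(r-1)/m}\ \leq\ C\int_{Z_s}|v|^{2/m}\ <\ \infty,
$$
since $v$ is holomorphic on a resolution of $Z_s$. By Lemma~\ref{key}, with
$s$ moved to the center of $\Delta$, the form $u$ extends to $Z$.

The forms that restrict to zero on $Z_s$ are the multiples of $t-s$, where $t$
is the coordinate on $\Delta$. So the fiber of the coherent sheaf
$f_*\omega_Z^{[r]}$ at $s$ is $H^0(Z_s,\omega_{Z_s}^{[r]})$, which has
dimension $P_r(Z_s)=P_r(X_s)$. This sheaf is torsion-free on a disc, hence
locally free. This proves (\ref{main}.1) for all $r\geq 1$ at once.

\medskip

{\it Projectivity.}
Each $X_s$ is Moishezon, since $X_s^{\rm c}$ is projective. Its singularities
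are canonical, hence rational \cite[5.22]{KM98}. Now Theorem~\ref{proj} gives
(\ref{main}.2), over a possibly smaller neighborhood of $0$. \qed
\end{say}

Here are the two inputs that we share with \cite{Kol21a}. The first is stated
in \cite{KM92} for the Kuranishi family of $X_0$; we pull it back to $\DD^d$.

\begin{thm}\cite[11.4]{KM92}\label{contr}
Let $X\to\DD^d$ be flat and proper, and $\phi_0:X_0\to Z_0$ a morphism of
compact complex spaces with $(\phi_0)_*\OO_{X_0}=\OO_{Z_0}$ and
$R^1(\phi_0)_*\OO_{X_0}=0$. After shrinking $\DD$, there is a flat, proper
$Z\to\DD^d$ with central fiber $Z_0$, and a morphism $X\to Z$ over $\DD^d$
that extends $\phi_0$. \qed
\end{thm}

The second is the MMP with scaling. Since $X_0$ need not be $\QQ$-factorial,
we explain how to read it off from \cite{BCHM10}.

\begin{lem}\label{chain}
Let $X_0$ be a projective variety of general type with canonical
singularities. There is a chain {\rm (\ref{main.pf}.1)} of birational
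morphisms of normal, projective varieties such that
\begin{enumerate}
\item $X_0^i$ is canonical and $-K_{X_0^i}$ is nef over $Z_0^i$,
\item $X_0^{i+1}\to Z_0^i$ is small (that is, it contracts no divisor) and
$K_{X_0^{i+1}}$ is ample over $Z_0^i$,
\item $X_0^{\rm c}$ is canonical and $K_{X_0^{\rm c}}$ is ample.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an ample $H$ such that $K_{X_0}+H$ is ample. Take a small
$\QQ$-factorialization of $X_0$ and run on it the $K$-MMP with scaling of $H$.
It terminates since $K$ is big \cite[1.4.2--3]{BCHM10}. We get rational
numbers $1=\tau_{-1}>\tau_0>\dots>\tau_\ell=0$ and varieties $Y^i$ with
canonical singularities, with the following property. For every rational
$\tau\in[\tau_i,\tau_{i-1}]$, the divisor $K+\tau H$ is big and semiample on
$Y^i$, and it maps $Y^i$ onto the Proj of the section ring of
$K_{X_0}+\tau H$. Call this Proj $Z_0^i$ if $\tau=\tau_i$, and $X_0^i$ if
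$\tau_i<\tau<\tau_{i-1}$. Then $X_0^0=X_0$, and $Z_0^\ell$ is the canonical
model, so (3) holds.

The map $Y^i\to X_0^i$ contracts exactly the curves on which both $K+\tau_iH$
and $K+\tau_{i-1}H$ vanish. So these two semiample divisors descend to
$X_0^i$, and they give the arrows of the chain. Hence $K$ and $H$ descend as
well. In particular $Y^i\to X_0^i$ is crepant and $X_0^i$ is canonical.

Over $Z_0^i$ we have $K\equiv-\tau_iH$ and $K+\tau H\equiv(\tau-\tau_i)H$.
Thus $H$ is ample for $X_0^i\to Z_0^i$ and $-H$ is ample for
$X_0^{i+1}\to Z_0^i$, which gives the claims about $K$. Finally, $X_0^{i+1}$
has no divisors that are exceptional over $X_0$, so on it a multiple of $H$
moves without fixed divisors. Hence $H$-negative curves cannot cover a
divisor, and $X_0^{i+1}\to Z_0^i$ is small.
\end{proof}

\section{Projectivity of the fibers}

The idea of applying Seshadri's criterion to a topological class is taken from
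\cite{Kol21b}, and so is the second step below; the descent argument in it
goes back to \cite[12.1.4]{KM92}. The difference is that we get the required
inequality on all nearby fibers at once, from a taming form. For the link
between Lelong numbers and Seshadri constants see \cite{Dem92}.

\begin{say}[Proof of Theorem~\ref{proj}]\label{proj.pf}
Fix an embedding $\iota:X_0\to\PP^N$ and let $\Omega$ be the Fubini--Study
form, normalized to have an integral class.

\medskip

{\it A taming form.}
Cover $X_0$ by finitely many open sets $U_\alpha\subset X$ on which $\iota$
extends to holomorphic maps $\iota_\alpha:U_\alpha\to\PP^N$. Choose smooth
functions $\chi_\alpha\geq 0$, compactly supported in $U_\alpha$, whose sum is
positive on $X_0$. View $\PP^N$ as a submanifold of a Euclidean space, and let
$\sigma$ be a smooth retraction onto it from a tubular neighborhood. Then
$$
\Phi:=\sigma\Bigl(\textstyle\sum_\alpha\chi_\alpha\iota_\alpha\Big/
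\sum_\alpha\chi_\alpha\Bigr)
$$
is a smooth map from a neighborhood of $X_0$ to $\PP^N$.

Near a point $x\in X_0$, embed $X$ into some $\CC^n$. Extend the $\chi_\alpha$
smoothly and the $\iota_\alpha$ holomorphically, and extend $\Phi$ by the same
formula. The points $\iota_\alpha(x)$ coincide and the weights add up to $1$,
so $d\Phi_x$ is a weighted average of the $(d\iota_\alpha)_x$. On the Zariski
tangent space $T_xX_0$ it therefore equals $d\iota_x$, which is complex linear
and injective. Thus
$$
\Phi^*\Omega(\xi,\sqrt{-1}\,\xi)>0
\quad\mbox{for all unit vectors }\xi\in T_yX_{g(y)}
\eqno{(\ref{proj.pf}.1)}
$$
holds for $y=x$. The pairs $(y,\xi)$ with $\xi\in T_yX_{g(y)}$ form a closed
subset of $X\times\CC^n$, cut out by the differentials of $g$ and of the
equations of $X$. By compactness of the unit sphere, (\ref{proj.pf}.1) holds
for all $y$ near $x$. Since $g$ is proper, these neighborhoods cover $X_s$ for
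all $s$ near $0$.

Fix such an $s$. We have shown the following. If $\nu:W\to X_s$ is a
holomorphic map from a manifold, then the closed 2-form
$(\Phi\circ\nu)^*\Omega$ is nonnegative on all complex tangent lines, and
positive on them wherever $\nu$ is an immersion.

\medskip

{\it A line bundle.}
Assume now that $X_s$ is Moishezon with rational singularities, and set
$\Theta:=\Phi^*[\Omega]\in H^2(X_s,\ZZ)$. By \cite{Moi66}, $X_s$ and all its
irreducible subvarieties have resolutions that are projective. Let
$\pi:Y\to X_s$ be one. By the Lefschetz theorems, a numerically trivial
1-cycle on $Y$ is zero in $H_2(Y,\QQ)$. So $C\mapsto\Theta\cdot\pi_*C$ is a
linear function on $N_1(Y)_\QQ$. Hence there are a line bundle $L_Y$ and an
integer $a>0$ such that $L_Y\cdot C=a\,\Theta\cdot\pi_*C$ for every curve
$C\subset Y$.

On a fiber $F$ of $\pi$ the bundle $L_Y$ is numerically trivial. So some power
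of it is algebraically equivalent to zero there \cite[1.4.38]{Laz04}, and has
zero Chern class in $H^2(F,\ZZ)$. Since $R^1\pi_*\OO_Y=0$, the map
$R^1\pi_*\OO_Y^*\to R^2\pi_*\ZZ$ is injective. So this power is trivial in a
neighborhood of $F$. As $X_s$ is compact, after replacing $L_Y$ and $a$ by
multiples, $L_Y=\pi^*L$ for a line bundle $L$ on $X_s$. Every curve on $X_s$
is the image of a curve on $Y$, hence
$$
L\cdot C=a\,\Theta\cdot C\quad\mbox{for every curve }C\subset X_s.
$$

\smallskip

{\it Ampleness.}
Let $V\subset X_s$ be an irreducible subvariety of dimension $e>0$, and
$\nu:W\to V$ a projective resolution. Pick $w\in W$ where $\nu$ is an
immersion. On complex tangent lines, $(\Phi\circ\nu)^*\Omega$ is nonnegative
everywhere, and in a small coordinate ball around $w$ it dominates a positive
multiple of the Euclidean area form. By Lelong's inequality, the area of a
curve $C$ in this ball is at least $\mult_wC$ times the area of a linear disc
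through $w$. So there is an $\epsilon>0$ such that
$$
\nu^*L\cdot C=a\int_C(\Phi\circ\nu)^*\Omega\ \geq\ \epsilon\,\mult_wC
\quad\mbox{for every curve }C\subset W.
$$
This says that $\nu^*L-\epsilon E$ is nef on the blow-up of $w$, where $E$ is
the exceptional divisor. Its top self-intersection is then nonnegative
\cite[1.4.9]{Laz04}, that is, $L^e\cdot V\geq\epsilon^e>0$.

By the Nakai--Moishezon criterion, a line bundle on a Moishezon space is ample
if its top self-intersection on every positive-dimensional irreducible
subvariety is positive; see \cite{Moi66} or \cite[3.11]{Kol90}. So $L$ is
ample and $X_s$ is projective. \qed
\end{say}

\section{An open problem}

The proofs of Theorems~\ref{ext} and \ref{proj} do not use the MMP. It enters
only through the chain (\ref{main.pf}.1), which turns the local statement of
Theorem~\ref{ext} into a projective model of the whole family. I do not know
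how to avoid this step.

\begin{ques}
Can one prove, without the minimal model program, that small deformations of a
smooth projective variety of general type are Moishezon?
\end{ques}

\end{document}
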